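\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\lequ}{\leqslant}
\newcommand{\gequ}{\geqslant}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cone}{cone}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Quantum Giambelli for Toric Varieties]{A Short Proof of the Quantum
Giambelli Formula for a Class of Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Background}
The small quantum cohomology ring of a nonsingular Fano toric variety has a
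presentation that can be read off from the fan. To compute with it, one must
also know which polynomial in the generators represents a given cohomology
class. A rule for this is called a quantum Giambelli formula, and Kresch
\cite{kresch} found one for a class of Fano toric varieties. We give a short
proof of his theorem, which also removes one of its hypotheses.

Let $X$ be a nonsingular projective complex toric variety, with fan $\Delta$
in $N\otimes\R$. By a \emph{ray} we mean the primitive generator $\rho\in N$
of a one-dimensional cone; its toric divisor is $D_\rho$. We identify each
cone $\sigma\in\Delta$ with its set of rays. The \emph{toric subvarieties} are
the varieties $X(\sigma)=\bigcap_{\rho\in\sigma}D_\rho$, including
$X(\emptyset)=X$. For a set $A$ of rays we write
$$s(A)=\sum_{\rho\in A}\rho\in N,\qquad
D^A=\prod_{\rho\in A}D_\rho\in QH^*(X),$$
the product being the quantum product. For $\beta\in H_2(X,\Z)$ put
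$\beta(\rho)=\int_\beta D_\rho$. This identifies $H_2(X,\Z)$ with the group of
integer relations $\sum\beta(\rho)\rho=0$. The \emph{class} of an equation
between integer combinations of rays is the relation obtained by subtracting
the right side from the left.

\begin{defn}[\cite{battohoku}]
A set $P$ of rays is \emph{primitive} if it is minimal among the sets not in
$\Delta$. Its \emph{primitive relation} is the unique equation
\begin{equation}\label{prel}
s(P)=a_1\rho'_1+\cdots+a_r\rho'_r,\qquad
\{\rho'_1,\ldots,\rho'_r\}\in\Delta,\quad a_i\in\Z_{>0},\quad r\gequ0.
\end{equation}
We denote the class of (\ref{prel}) by $\beta_P$.
\end{defn}

\begin{thm}[Batyrev, Givental]\label{relations}
If $X$ is Fano and $P$ is primitive, then $\beta_P$ is effective and
$D^P=q^{\beta_P}D_{\rho'_1}^{a_1}\cdots D_{\rho'_r}^{a_r}$ in $QH^*(X)$.
\end{thm}

These relations were proposed in \cite{bat} and proved in \cite{giv}; another
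proof is in \cite{mt}. They are the starting point of \cite{kresch}, and they
are ours as well. They are identities among the divisor classes and do not say
how to write the class of $X(\sigma)$. Later work expresses multiple quantum
products on toric varieties as sums over graphs \cite{spielberg}, and computes
two-point invariants from the mirror theorem \cite{gt}, \cite{popa}. We know
of no earlier proof of Kresch's formula other than his own.

\subsection{Main result}
The following notions come from \cite{kresch}, where they are phrased in terms
of divisors.

\begin{defn}
A set $S$ of at least two linearly independent rays is \emph{exceptional} if
$e=s(S)$ is a ray. Then $e$ is its \emph{exceptional ray}, and the class of
$s(S)=e$ is its \emph{exceptional class}. The set $S$ is \emph{special} for
$\sigma\in\Delta$ if $\sigma$ contains $e$ and all but one element of $S$. A
\emph{cycle} is a cyclically ordered family of exceptional sets, each
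containing the exceptional ray of the next. A collection of special
exceptional sets for $\sigma$, possibly empty, is \emph{admissible} if its
members have distinct exceptional rays and it contains no cycle.
\end{defn}

\begin{thm}\label{main}
Let $X$ be a nonsingular projective toric variety such that $X$ and all its
toric subvarieties are Fano.
\begin{itemize}
\item[(i)] Every primitive relation is $s(P)=0$ or $s(P)=e$, with $e$ a ray.
\item[(ii)] Let $\sigma\in\Delta$, and let $\alpha$ be the Poincar\'e dual of
$[X(\sigma)]$. Then
\begin{equation}\label{giambelli}
\alpha=\sum_{\{S_1,\ldots,S_t\}}q^{\beta_1+\cdots+\beta_t}\,
D^{\sigma\sm(S_1\cup\cdots\cup S_t)}
\end{equation}
in $QH^*(X)$. Here $\{S_1,\ldots,S_t\}$ runs through the admissible
collections for $\sigma$, and $\beta_i$ is the exceptional class of $S_i$.
\end{itemize}
\end{thm}

\begin{remark}
This is \cite[Theorem 1.6]{kresch} without the assumption that the nonsingular
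toric blow-downs of $X$ are Fano. More varieties are covered. For example,
$\bP(\mathcal O\oplus\mathcal O(1,1))$ over $\bP^1\times\bP^1$ has primitive
relations $a+a'=e$, $b+b'=e$, $e+c=0$. It satisfies our hypothesis, but
blowing down $D_e$ gives the primitive relation $b+b'=a+a'$, of degree zero.
\end{remark}

Our proof starts from the observation that (\ref{giambelli}) is, term by term,
the formula
\begin{equation}\label{bases}
\alpha=\sum_B D^B,
\end{equation}
where $B$ runs through the bases of $\spn\sigma$ that consist of rays and
generate a convex cone containing $\sigma$. We never compute the individual
products $D^B$. The divisor axiom tells us how the coefficient of $q^\beta$ in
$D^B$ changes when one ray of $B$ is exchanged for another. This rule first
restricts the classes $\beta$ that can occur, and then shows that all terms
with $\beta\ne0$ cancel in (\ref{bases}).

The proof in \cite{kresch} passes through the structure of blow-downs, trees
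of toric curves of least degree, a homology basis adapted to $\sigma$, an
analysis of torus-fixed stable maps, and the inversion of a second explicit
formula. None of these steps is needed here, and we use no facts about quantum
cohomology beyond those used there. Section \ref{prelim} lists the standard
facts we need. Section \ref{class} proves (i) and two lemmas on the fan, and
Section \ref{products} proves (ii).

\subsection{Acknowledgement of sources}
Part (i) and Lemma \ref{coords}(a) are contained in
\cite[Theorem 3.1]{kresch}, and our proofs of them are shortened forms of
Kresch's. Under his hypotheses, the statements of Lemma \ref{coords}(b),(c)
are also in \cite{kresch}, as is the use of the divisor axiom in Lemma
\ref{exchange}(a). Trading one divisor for another is in the spirit of the
reconstruction theorem of \cite{km}. Sums over the bases whose cones contain a
generic vector, and their behavior across walls, are familiar from
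Jeffrey--Kirwan residues \cite{bv} and from the cocircuit equations of
\cite{dhss}; our last step adapts that idea.

\section{Preliminaries}\label{prelim}

\subsection{Conventions}
From now on $X$ satisfies the hypothesis of Theorem \ref{main}. For a set $B$
of rays and a class $\beta\in H_2(X,\Z)$ we write:

$\spn B$, $\cone B=$ the real vector space and convex cone generated by $B$;

$\supp\beta=\{\rho\mid\beta(\rho)\ne0\}$ and
$\beta^+=\{\rho\mid\beta(\rho)>0\}$;

$\deg\beta=\int_\beta(-K_X)=\sum\beta(\rho)$, which is positive for effective
$\beta\ne0$;

$c_\beta(B)=$ the coefficient of $q^\beta$ in $D^B$, an element of
$H^*(X,\Q)$.

\noindent
We omit the braces around one-element sets and denote cup product by $\smile$.
A maximal cone $\mu$ is a basis of $N$, so each vector has an
\emph{$a$-coordinate} for every $a\in\mu$.

\subsection{Divisors and toric curves}
See \cite{fulton} and \cite{reid} for the following facts.

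Let $\tau$ be a face of a maximal cone $\mu$, and let $\varphi$ be the linear
form equal to $0$ on $\tau$ and to $1$ on $\mu\sm\tau$. The criterion for
ampleness, applied to the anticanonical class of $X(\tau)$, gives
\begin{equation}\label{fano}
\varphi(\rho)\lequ0\quad\text{for every ray $\rho\notin\mu$ with
$\tau\cup\rho\in\Delta$.}
\end{equation}

For $a\in\mu$ there is exactly one other maximal cone containing $\mu\sm a$,
say $(\mu\sm a)\cup a'$, and the $a$-coordinate of $a'$ is $-1$. The toric
curve $X(\mu\sm a)$ has the class of the equation that expresses $a'$ in the
basis $\mu$. Every effective class is a sum of classes of toric curves.

\subsection{Quantum multiplication}
The ring $QH^*(X)$ is the direct sum of the spaces $q^\beta H^*(X,\Q)$ over
effective $\beta$. It is commutative, associative and graded. Thus
$c_\beta(B)$ lies in $H^{2(|B|-\deg\beta)}(X,\Q)$ and vanishes unless $\beta$
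is effective, and $c_0(B)$ is the cup product of the $D_\rho$ with
$\rho\in B$.

For effective $\beta\ne0$, the two-point genus zero Gromov--Witten invariants
define an operator $\Gamma_\beta$ on $H^*(X,\Q)$ by
$\int_X\Gamma_\beta(\gamma)\smile\gamma'=\langle\gamma,\gamma'\rangle_\beta$.
By the divisor axiom \cite{km}, \cite{behrend},
$$D_\rho\cdot\gamma=D_\rho\smile\gamma+
\sum_{\beta\ne0}\beta(\rho)\,q^\beta\,\Gamma_\beta(\gamma).$$
Hence, for a set $W$ of rays and a ray $\rho\notin W$,
\begin{equation}\label{divisor}
c_\beta(W\cup\rho)=D_\rho\smile c_\beta(W)+
\sum_{\beta'\ne\beta}\bigl(\beta(\rho)-\beta'(\rho)\bigr)\,
\Gamma_{\beta-\beta'}\bigl(c_{\beta'}(W)\bigr),
\end{equation}
where $\beta'$ and $\beta-\beta'$ are effective in each term. We also use that
$\langle\gamma,\mathrm{pt}\rangle_\beta=0$ if some point of $X$ lies on no
curve of class $\beta$.

\section{Fans with all toric subvarieties Fano}\label{class}

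\subsection{Primitive relations}
We prove Theorem \ref{main}(i), with a small supplement.

\begin{prop}\label{parti}
If $P$ is primitive and $s(P)\ne0$, then $s(P)$ is a ray and $P$ is linearly
independent.
\end{prop}

\begin{proof}
Choose a maximal cone $\mu$ containing the rays $\rho'_i$ of (\ref{prel}).
No $\rho'_i$ is in $P$. Otherwise $s(P\sm\rho'_i)$ would lie both in
$\cone\mu$ and in the relative interior of the cone $P\sm\rho'_i$ of $\Delta$,
forcing $P\subset\mu$.

We have $|P\cap\mu|\lequ|P|-1$. Let $\tau$ be $P\cap\mu$, with one element
removed if equality holds. For $\rho\in P\sm\mu$, the set $\tau\cup\rho$ is a
proper subset of $P$, so it is in $\Delta$ and (\ref{fano}) applies. Therefore
$$1\lequ a_1+\cdots+a_r=\varphi(s(P))\lequ|(P\cap\mu)\sm\tau|\lequ1.$$
So $s(P)=\rho'_1$ and $|P\cap\mu|=|P|-1$. The span of $P$ then contains
$(P\cap\mu)\cup\rho'_1$, which consists of $|P|$ independent vectors.
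\end{proof}

\subsection{Coordinates of rays}

\begin{lemma}\label{coords}
Let $\mu$ be a maximal cone.
\begin{itemize}
\item[(a)] Every ray has the form $\rho=e-s(A)$, with $e\in\mu\cup\{0\}$ and
$A\subset\mu\sm e$.
\item[(b)] If $e_1-s(A_1)$ and $e_2-s(A_2)$ are rays written in this form, and
$e_1$, $e_2$ are distinct elements of $\mu$, then $A_1\cap A_2=\emptyset$.
\item[(c)] If $e\in\mu$ and $A\ne\emptyset$ in {\rm(a)}, then $S=A\cup\rho$ is
exceptional, and $D^S=q^\beta D_e$ for its exceptional class $\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\rho\notin\mu$, then $\mu\cup\rho$ contains a primitive set, necessarily
of the form $C_1\cup\rho$ with $\emptyset\ne C_1\subset\mu$. By Proposition
\ref{parti}, $\rho+s(C_1)$ is zero or a ray, and its coordinate sum exceeds
that of $\rho$. There are finitely many rays, so repeating this step leads to
\begin{equation}\label{chain}
\rho+s(C_1)+\cdots+s(C_l)\in\mu\cup\{0\},\qquad C_i\subset\mu.
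\end{equation}
Hence the positive coordinates of any ray, with respect to any maximal cone,
add up to at most $1$.

Suppose $\rho$ has $a$-coordinate $-m<0$, and let $(\mu\sm a)\cup a'$ be the
adjacent maximal cone. In that basis $\rho=ma'+(\rho-ma')$, with
$\rho-ma'\in\spn(\mu\sm a)$. So $m=1$, which proves (a), and $\rho-a'$ has no
positive coordinate. Thus if $\rho$ has positive $e$-coordinate, so does $a'$.
As $a'$ has at most one positive coordinate, $a$ determines $e$. This proves
(b).

In (c), the set $S$ is clearly exceptional. The sum (\ref{chain}) must equal
$e$, so $A$ is the disjoint union of the $C_i$. The $l$ primitive relations
used add up to $s(S)=e$, and applying Theorem \ref{relations} to each in turn
gives $D_\rho D^{C_1}\cdots D^{C_l}=q^\beta D_e$.
\end{proof}

\subsection{Effective classes}

\begin{lemma}\label{small}
For every effective $\beta\ne0$ there is a primitive set $P\subset\supp\beta$
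with $|P|\lequ\deg\beta+1$ and the following property. If $|P|=\deg\beta+1$,
then $\beta$ is not a sum of two nonzero effective classes, and $\beta(e)<0$
for some ray $e$.
\end{lemma}

\begin{proof}
First, $\beta^+\notin\Delta$. Indeed, if $\beta^+$ were contained in a maximal
cone $\mu$, then (\ref{fano}) with $\tau=\emptyset$ would give
$\deg\beta=\sum\beta(\rho)(1-\varphi(\rho))\lequ0$. Fix a primitive set
$P\subset\beta^+$.

Let $\beta=\beta_1+\cdots+\beta_l$ be any decomposition into classes of toric
curves. Then $P\subset\bigcup\beta_j^+$. By Lemma \ref{coords}(a), $\beta_j$
is the class of an equation $s(\beta_j^+)=e_j$, with $e_j$ zero or a ray. So
$|\beta_j^+|\lequ\deg\beta_j+1$, with equality only if $e_j$ is a ray and
$\beta_j(e_j)=-1$.

If no $\beta_j^+$ is contained in $P$, then
$|P|\lequ\sum_j(|\beta_j^+|-1)\lequ\deg\beta$. Otherwise, say
$\beta_1^+\subset P$. Since $\beta_1^+\notin\Delta$ we have $\beta_1^+=P$, so
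$|P|\lequ\deg\beta_1+1\lequ\deg\beta+1$. Equality forces $l=1$ and
$\beta(e_1)=-1$. The decomposition was arbitrary, so the lemma follows.
\end{proof}

\section{Quantum products of divisors}\label{products}

\subsection{Exchanging rays}
The next statement restricts the quantum corrections in a product of divisors.

\begin{prop}\label{halfspace}
Let $B$ be a linearly independent set of rays. If $c_\beta(B)\ne0$, then
$\supp\beta\subset\spn B$, and some linear form on $\spn B$ is positive on
$B\cup\supp\beta$.
\end{prop}

Call a ray $\rho$ \emph{free} for a linearly independent set $W$ if
$\rho\notin\spn W$ or $-\rho\in\cone W$. We prove the proposition by
induction, using the following exchange rule.

\begin{lemma}\label{exchange}
Let $W$ be a linearly independent set of rays for which Proposition
\ref{halfspace} holds for all classes, and let $\beta\in H_2(X,\Z)$.
\begin{itemize}
\item[(a)] If $\rho$ is free for $W$ and $\beta(\rho)=0$, then
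$c_\beta(W\cup\rho)=D_\rho\smile c_\beta(W)$.
\item[(b)] If some ray of $\supp\beta$ is free for $W$, then there is a class
$\Theta_W\in H^*(X,\Q)$ such that
$c_\beta(W\cup\rho)=\beta(\rho)\,\Theta_W$ for every $\rho$ free for $W$.
\end{itemize}
\end{lemma}

\begin{proof}
By hypothesis, if $c_{\beta'}(W)\ne0$ then $\supp\beta'$ contains no free ray.
So for free $\rho$, equation (\ref{divisor}) becomes
$$c_\beta(W\cup\rho)=D_\rho\smile c_\beta(W)+\beta(\rho)\,\Theta_W,\qquad
\Theta_W=\sum_{\beta'\ne\beta}\Gamma_{\beta-\beta'}\bigl(c_{\beta'}(W)\bigr).$$
This gives (a). It also gives (b), since in that case $c_\beta(W)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{halfspace}]
We induct on $k=|B|$, the case $k=0$ being trivial. If $\beta(b)=0$ for some
$b\in B$, then $c_\beta(B\sm b)\ne0$ by Lemma \ref{exchange}(a). We apply the
induction hypothesis to $B\sm b$ and extend the linear form by $b\mapsto1$.

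So assume $B\subset\supp\beta$. Then $\beta$ is effective and nonzero, and
$\deg\beta\lequ k$. Take $P\subset\supp\beta$ as in Lemma \ref{small}.

\smallskip
\emph{Step 1: $|P|\lequ k$.}
Otherwise $\deg\beta=k$ and $|P|=\deg\beta+1$. By Lemma \ref{small}, every
curve of class $\beta$ is irreducible and lies in a fixed divisor $D_e$ with
$\beta(e)<0$. Write $B=W\cup b$ with $|W|=k-1$. In (\ref{divisor}) we have
$c_\beta(W)=0$ by degree, and only $\beta'=0$ occurs in the sum. So the class
$c_\beta(B)\in H^0(X,\Q)=\Q$ equals
$\beta(b)\langle c_0(W),\mathrm{pt}\rangle_\beta=0$, a contradiction.

\smallskip
\emph{Step 2: we may assume $P\subset B$.}
Since $B\subset\supp\beta$, the assertion to be proved is that $\supp\beta$
spans a space of dimension $k$ and lies in an open half-space. This depends
only on $\beta$ and $k$. Among the independent $k$-element sets
$B\subset\supp\beta$ with $c_\beta(B)\ne0$, we may therefore choose one with
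$|B\cap P|$ maximal. Suppose there is some $p\in P\sm B$. By Step~1, the set
$B\sm P$ is nonempty.

If $p\notin\spn(B\cap P)$, we can choose $b\in B\sm P$ such that $p$ is not in
the span of $W=B\sm b$. Both $b$ and $p$ are free for $W$ and lie in
$\supp\beta$. So Lemma \ref{exchange}(b) gives $c_\beta(W\cup p)\ne0$,
contrary to maximality.

If $p\in\spn(B\cap P)$, then $(B\cap P)\cup p$ is a dependent subset of $P$.
It is therefore all of $P$, and $s(P)=0$ by Proposition \ref{parti}. Take any
$b\in B\sm P$ and put $W=B\sm b$. As $-p=s(P\sm p)\in\cone W$, the rays $b$
and $p$ are again free for $W$, and $c_\beta(W\cup p)\ne0$. But
$D^{W\cup p}=q^{\beta_P}D^{W\sm P}$ by Theorem \ref{relations}, so
$\supp(\beta-\beta_P)\subset\spn W$ by induction. Also
$\supp\beta_P=P\subset\spn W$. This contradicts $b\in\supp\beta$.

\smallskip
\emph{Step 3: conclusion.}
Now $P\subset B$ is independent, so $e=s(P)$ is a ray. The set
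$B'=(B\sm P)\cup e$ is independent and smaller than $B$, and
$D^B=q^{\beta_P}D^{B'}$. By induction, $B'\cup\supp(\beta-\beta_P)$ lies in
$\spn B'$ and some linear form $u$ on $\spn B'$ is positive on it. Extend $u$
to $\spn B$ by setting $u(p)=u(e)/|P|$ for $p\in P$. Since
$\supp\beta_P=P\cup e$, both assertions follow.
\end{proof}

In particular, Lemma \ref{exchange} holds for every linearly independent $W$.

\subsection{Admissible collections as bases}
Fix $\sigma\in\Delta$. Formula (\ref{giambelli}) is trivial for
$\sigma=\emptyset$, so let $k=|\sigma|\gequ1$. Put $V=\spn\sigma$, with the
coordinates and the determinant given by the basis $\sigma$. From here on, a
\emph{basis} means a basis of $V$ consisting of rays. Fix $v\in\cone\sigma$
that lies in no proper subspace of $V$ spanned by rays.

\begin{lemma}\label{bijection}
There is a bijection $F\mapsto B_F$ from the admissible collections for
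$\sigma$ to the bases $B$ with $v\in\cone B$, such that the term of
(\ref{giambelli}) indexed by $F$ equals $D^{B_F}$. Moreover,
$\sigma\subset\cone B_F$ and $\det B_F=\pm1$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{coords} to a maximal cone containing $\sigma$. The special
exceptional sets are the sets $A\cup\rho$, where $\rho=e-s(A)$ is a ray with
$e\in\sigma$ and $\emptyset\ne A\subset\sigma\sm e$. By Lemma \ref{coords}(a),
these $\rho$ and the elements of $\sigma$ are exactly the rays in $V$ with a
positive coordinate.

Let $F=\{S_1,\ldots,S_t\}$ be a collection of special exceptional sets with
distinct exceptional rays. Write $S_i=A_i\cup\rho_i$ with
$\rho_i=e_i-s(A_i)$, and put
$$B_F=(\sigma\sm\{e_1,\ldots,e_t\})\cup\{\rho_1,\ldots,\rho_t\}.$$
This identifies such collections with the sets formed by choosing, for each
$e\in\sigma$, one ray in $V$ with positive $e$-coordinate. Every basis $B$
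with $v\in\cone B$ is such a set, because $v$ has $k$ positive coordinates and
a ray has at most one. The $A_i$ are pairwise disjoint, by Lemma
\ref{coords}(b).

Suppose $F$ has a cycle, and let $Z$ be the set of exceptional rays of the
cycle. By disjointness, $|A_i\cap Z|$ is $1$ if $e_i\in Z$ and $0$ otherwise.
So the sum of the coordinates indexed by $Z$ vanishes on $B_F$, and $B_F$ is
not a basis.

Suppose $F$ has no cycle. Number its members so that $e_i\in A_j$ implies
$i<j$. Then $S_j\subset B_F\cup\{e_1,\ldots,e_{j-1}\}$ and $e_j=s(S_j)$. By
induction on $j$, every element of $\sigma$ is a nonnegative integer
combination of elements of $B_F$. So $B_F$ is a basis with $\det B_F=\pm1$ and
$v\in\cone\sigma\subset\cone B_F$. Since the $S_j$ are disjoint, the relations
$D^{S_j}=q^{\beta_j}D_{e_j}$ of Lemma \ref{coords}(c) can be applied to
$D^{B_F}$ for $j=1,\ldots,t$ in turn. The result is
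$q^{\beta_1+\cdots+\beta_t}D^{\sigma\sm(S_1\cup\cdots\cup S_t)}$.
\end{proof}

\subsection{Quantum Giambelli}
We now prove Theorem \ref{main}(ii). Exceptional classes have positive degree,
so the coefficient of $q^0$ on the right side of (\ref{giambelli}) is
$c_0(\sigma)=\alpha$. By Lemma \ref{bijection}, it remains to show for each
$\beta\ne0$ that
\begin{equation}\label{goal}
\sum_{B:\ v\in\cone B}c_\beta(B)=0.
\end{equation}
We may assume $c_\beta(B)\ne0$ for some basis $B$. Then $\supp\beta\subset V$
by Proposition \ref{halfspace}. Choose $\rho_0\in\supp\beta$, and consider the
half-line
$$L=\{\,v-t\rho_0\mid t\gequ0\,\}.$$

If $L$ meets $\cone W$, where $W$ is a set of fewer than $k$ rays in $V$, then
$v\in\spn(W\cup\rho_0)$. By the choice of $v$, it follows that $|W|=k-1$ and
$W\cup\rho_0$ is a basis. Let $\mathcal W$ be the family of these sets $W$.
For $W\in\mathcal W$, let $\delta_W$ be the linear form $\pm\det(W,\,\cdot\,)$
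on $V$, with the sign chosen so that $\delta_W(\rho_0)>0$.

Let $B$ be a basis with $c_\beta(B)\ne0$. By the previous paragraph, $L$ meets
the boundary of $\cone B$ only at relative interior points of facets, and it
does so transversally. Let $\cone(B\sm\rho)$ be a facet that it meets. Since
$\delta_{B\sm\rho}$ decreases along $L$, the number $\delta_{B\sm\rho}(\rho)$
is $|\det B|$ if $L$ leaves $\cone B$ there, and $-|\det B|$ if it enters. By
Proposition \ref{halfspace}, some linear form is positive on $B\cup\rho_0$, so
$v-t\rho_0\notin\cone B$ for large $t$. Counting exits and entries, and
recalling that $|\det B|=1$ when $v\in\cone B$, we get
$$\sum_{\rho\in B:\ B\sm\rho\in\mathcal W}\delta_{B\sm\rho}(\rho)=
\begin{cases}1&\text{if $v\in\cone B$,}\\0&\text{otherwise.}\end{cases}$$
Multiply by $c_\beta(B)$ and sum over all bases. The left side of (\ref{goal})
becomes
$$\sum_{W\in\mathcal W}\ \sum_{\rho\in V\sm\spn W}
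\delta_W(\rho)\,c_\beta(W\cup\rho),$$
where $\rho$ runs over rays. The ray $\rho_0\in\supp\beta$ is free for every
$W\in\mathcal W$. So by Lemma \ref{exchange}(b), and because
$\supp\beta\subset V$, the inner sum equals
$$\delta_W\Bigl(\sum_\rho\beta(\rho)\rho\Bigr)\,\Theta_W=0.$$
This proves (\ref{goal}), and with it (\ref{giambelli}) and (\ref{bases}).
\qed

\end{document}
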